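\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\newcommand{\hu}{\widehat u}
\newcommand{\ho}{\widehat\omega}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\QED}{\mbox{}\hfill$\Box$}
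\numberwithin{equation}{section}

\begin{document}

\title{Sharp relaxation rates and the lifetime of the turbulent period for the
two-dimensional Navier-Stokes equations in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bounded solutions of the unforced Navier-Stokes equations in $\R\times\T$ are
known to approach shear flows. We show that they do so at the exact rate
$e^{-4\pi^2t}$ of the Stokes equations, after a turbulent period of length at
most $R^{6/7+o(1)}$, where $R$ is the initial Reynolds number. The previous
bounds, due to Gallay and Slijep\v{c}evi\'c, were $e^{-\alpha t}$ with
$\alpha<2\pi^2$, and $R^6$. A power of $R$ is unavoidable: we construct
solutions which stay extremely close to a shear flow for a time $R^\theta$ and
then leave it. We also prove that the vorticity is $\OO(R/\sqrt t)$ for
$t\ge R^2$, which is optimal in both $R$ and $t$, and that the velocity never
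exceeds $R^{4/3+o(1)}$.
\end{abstract}

\section{Introduction}\label{secIntro}

How long can a two-dimensional viscous flow remain turbulent when no force acts
on it? In a square torus the enstrophy decays exponentially, so that all
motion relative to the mean dies out after a number of viscous times which is
logarithmic in the Reynolds number. The question is more delicate in an
unbounded domain filled with fluid of bounded energy density. Large scales then
form a reservoir of energy which decays very slowly, and which may feed the
small scales through hydrodynamic instabilities.

We study this problem for flows that are periodic in one direction. If $L$ is
the period and $\nu$ the kinematic viscosity, we take $L$ and $L^2/\nu$ as
units of length and time. The equations become
\begin{equation}\label{NS}
  \partial_t u+(u\cdot\nabla)u \,=\, \Delta u-\nabla p~,\qquad \div u\,=\,0~,
\end{equation}
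in the cylinder $\Omega=\R\times\T$, where $\T=\R/\Z$. The pressure is required
to be bounded. For any divergence-free, bounded and uniformly continuous $u_0$,
there is a unique global solution in the same class \cite{GMS,AM}, and this is
the solution we always consider. We suppose that the vorticity
$\omega=\partial_1u_2-\partial_2u_1$ is initially bounded, and we denote the
Reynolds numbers by
\[
  R_u=\|u_0\|_{L^\infty}~,\qquad R_\omega=\|\omega_0\|_{L^\infty}~,\qquad
  R=\max(R_u,R_\omega)~.
\]
For a function $f$ on $\Omega$ we write $\langle f\rangle=\int_\T f\dd x_2$ and
$\widehat f=f-\langle f\rangle$. Thus $\hu$ measures the distance from $u$ to
the shear flows, by which we mean the flows that do not depend on $x_2$.

The first estimates on these solutions allowed the velocity to grow with time
\cite{AM,GS1}, as do those obtained in the whole plane in \cite{Ze,Ga}. Uniform
bounds were discovered by Gallay and Slijep\v{c}evi\'c. In terms of $R$, their
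theorem reads as follows.

\begin{theorem}\label{old} {\bf \cite{GS2}}
There is a universal constant $C$ such that, for $t>0$,
\[
  \|u(t)\|_{L^\infty}\le CR(1+R)^2~,\qquad
  \|\omega(t)\|_{L^\infty}^2\le CR^2(1+R)\,t^{-1/2}~.
\]
Moreover $\|\hu(t)\|_{L^\infty}=\OO(e^{-\alpha t})$ as $t\to\infty$, for any
$\alpha<2\pi^2$.
\end{theorem}

The exponential decay is obtained in \cite{GS2} once
$\|\omega(t)\|_{L^\infty}<4\pi^2$, and this leads to the bound $CR^6$ for the
lifetime of the turbulent period. A refinement, stated in
\cite[Theorem~1.3]{Ga} and credited there to the same authors, gives the
correct power of $t$ for the vorticity:
\begin{equation}\label{oldbis}
  \|u(t)\|_{L^\infty}+\sqrt t\,\|\omega(t)\|_{L^\infty}\,\le\,CR_u(1+R_u^5)~.
\end{equation}

Our first result improves all these estimates. It is convenient to set
\[
  \Lambda\,=\,(2+R)\sqrt{\log(2+R)}\,\ge\,1+R~.
\]

\begin{theorem}\label{main}
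There is a universal constant $C$ such that every solution of \eqref{NS} with
bounded initial velocity and vorticity has the following properties.\\[1mm]
{\bf 1.} {\em (Size of the velocity)} For all $t\ge0$,
\begin{equation}\label{main1}
  \|u(t)\|_{L^\infty}\,\le\,CR\,\Lambda^{1/3}~.
\end{equation}
{\bf 2.} {\em (Sharp decay of the vorticity)} For all $t>0$,
\begin{equation}\label{main2}
  \|\omega(t)\|_{L^\infty}\,\le\,\frac{CR}{\sqrt t}\Bigl(1+\frac{R^2}{t}\Bigr)~,
  \qquad\hbox{and}\qquad
  \limsup_{t\to\infty}\sqrt{\pi t}\,\|\omega(t)\|_{L^\infty}\,\le\,R_u~.
\end{equation}
{\bf 3.} {\em (Sharp convergence to a shear flow)} There is an exact solution
$u_\infty=(c_0,m_\infty(x_1-c_0t,t))^\top$ of \eqref{NS}, where $c_0\in\R$ and
$m_\infty$ is a bounded solution of the heat equation, such that for all
$t\ge0$
\begin{equation}\label{main3}
  \|u(t)-u_\infty(t)\|_{L^\infty}+\|\hu(t)\|_{L^\infty}+\|\ho(t)\|_{L^\infty}
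  \,\le\,R\,e^{-4\pi^2(t-T_*)}~,
\end{equation}
where $T_*=C\Lambda^{6/7}$.
\end{theorem}

The case of the torus suggests that \eqref{main3} might hold with
$T_*=C\log(2+R)$, that is, with a prefactor polynomial in $R$. Our second
result shows that this is false, because the flow can leave the laminar state
after a very long quiet period.

\begin{theorem}\label{relapse}
There exists $\theta>0$ with the following property. If $R$ is large enough and
$T=R^\theta$, there is a solution of \eqref{NS} with $R_u,R_\omega\le R$ such
that
\begin{equation}\label{relapse1}
  \sup_{0\le t\le T-1}\|\hu(t)\|_{L^\infty}\,\le\,e^{-T^2}~,\qquad
  \sup_{|t-T|\le1}\|\hu(t)\|_{L^\infty}\,\ge\,T~.
\end{equation}
\end{theorem}

\begin{remarks}\quad\\
{\bf 1.} The rate in \eqref{main3} is attained by the solution
$u=\frac{R}{2\pi}e^{-4\pi^2t}(\sin2\pi x_2,0)^\top$.\\[1mm]
{\bf 2.} For $u_0=(0,R\tanh x_1)^\top$ one has $R_u=R_\omega=R$ and
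\[
  \|\omega(t)\|_{L^\infty}\,=\,\frac{R}{\sqrt{4\pi t}}\int_\R
  \frac{e^{-y^2/(4t)}}{\cosh^2y}\dd y\,\sim\,\frac{R}{\sqrt{\pi t}}~.
\]
So the second inequality in \eqref{main2} is sharp, and the first one is sharp
up to the constant for $t\ge1+R^2$. In particular, for large $R$, the longest
time the vorticity can take to fall below $4\pi^2$ is exactly of order $R^2$.
This is the time that was bounded by $CR^6$ in \cite{GS2}.\\[1mm]
{\bf 3.} By \eqref{main3} the laminar regime starts much earlier, while the
vorticity may still be large. The best value of $T_*$ that is valid for all
data of Reynolds number at most $R$ lies between $R^\theta/2$ and
$R^{6/7+o(1)}$.\\[1mm]
{\bf 4.} If $\omega_0$ is unbounded, one can start from a time of order
$R_u^{-2}$, at which $R\le CR_u(1+R_u)$, see \cite{GS2,Ga}. For $R\ge1$, the
maximum principle and \eqref{main2} give
$\sqrt t\,\|\omega(t)\|_{L^\infty}\le CR^{5/3}$. Hence $R_u^5$ can be replaced
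by $R_u^{7/3}$ in \eqref{oldbis}.\\[1mm]
{\bf 5.} We do not know whether the exponents $1/3$ and $6/7$ are optimal. The
exponent $\theta$ given by our construction is small, and we do not compute it.
\end{remarks}

Section~\ref{secPrelim} collects notation and known facts. In
Section~\ref{secEner} we combine the weighted energy and enstrophy estimates of
\cite{GS2} into a single inequality, which holds on much shorter length scales.
The main step towards Theorem~\ref{main} is taken in Section~\ref{secEnd}. We
observe there that the enstrophy relative to a shear flow decreases, whatever
its size, as soon as the {\em third} derivative of the profile is small. We
then improve the reference flow by an iteration in the style of Campanato. The
sharp rates are derived in Section~\ref{secLam}.

Theorem~\ref{relapse} is proved in Section~\ref{secLate}. The closest earlier
work is that of Li and Zhao \cite{LZ}, who showed that the heat equation can
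turn a spectrally stable shear flow into an unstable one on the viscous time
scale. Here the instability must act after a very large number of viscous
times, and must be triggered without any force. The trigger we use is a distant
wave packet, timed by the Orr mechanism \cite{Orr}. Section~\ref{secConc} lists
open questions, and two lemmas on the Rayleigh equation are proved in
Section~\ref{secApp}.

\section{Preliminaries}\label{secPrelim}

Primes denote derivatives with respect to $x_1$, and $C$ denotes universal
constants which may change from line to line.

\subsection{Mean flow and oscillations}

The following facts can be found in \cite[Section~2]{GS2}. The average
$c_0=\langle u_1\rangle$ is constant, and we remove it by a Galilean
transformation. Then $u=(0,m)^\top+\hu$ with $m=\langle u_2\rangle$, and
\[
  \|u_0\|_{L^\infty}\le2R~,\qquad\|m(0)\|_{L^\infty}\le R_u~,\qquad
  \|\omega(t)\|_{L^\infty}\le R~.
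\]
The last bound is the maximum principle for
$\partial_t\omega+u\cdot\nabla\omega=\Delta\omega$. We have $\omega=m'+\ho$ and
\begin{equation}\label{meq}
  \partial_tm\,=\,m''-\sigma'~,\qquad\hbox{where}\quad
  \sigma=\langle\hu_1\hu_2\rangle~,\quad\sigma'=\langle u_1\ho\rangle~.
\end{equation}
The formula for $\sigma'$, known as Taylor's identity \cite{Ta}, follows from
$\div\hu=0$. The Biot-Savart law and the pressure are given by
\[
  \hu=\KK*\omega=\KK*\ho~,\qquad p=-u_1^2+2\KK_1*(\omega u_1)~,
\]
where $\nabla^\perp=(-\partial_2,\partial_1)^\top$ and
$\KK=\frac1{4\pi}\nabla^\perp\log(1-2e^{-2\pi|x_1|}\cos2\pi x_2+e^{-4\pi|x_1|})$.
This kernel satisfies
\begin{equation}\label{kernel}
  |\KK(x)|\,\le\,C(1+|x|^{-1})\,e^{-2\pi|x_1|}~,\qquad|x_2|\le1/2~.
\end{equation}

We also need rough bounds on derivatives. By
\cite[Proposition~4.1]{KNSS}, a solution with $\|u(s)\|_{L^\infty}\le U$
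satisfies $\|\nabla^ju(s+\epsilon_jU^{-2})\|_{L^\infty}\le C_jU^{j+1}$ for some
$\epsilon_j\in(0,1]$. In view of Theorem~\ref{old}, this gives
\begin{equation}\label{rough}
  \|\nabla^ju(t)\|_{L^\infty}\,\le\,C_j\Lambda^{3(j+1)}~,\qquad t\ge1~.
\end{equation}

\subsection{Weights}

A {\em weight of width} $\ell\ge1$ is a function
$\chi(x_1)=1/\cosh((x_1-a)/\ell)$, $a\in\R$. It satisfies
$|\chi'|\le\chi/\ell$ and $|\chi''|\le\chi/\ell^2$. We set
\[
  \|f\|_\chi^2=\int_\Omega\chi|f|^2\dd x~,\qquad
  [f]_\ell=\sup_{a\in\R}\|f\|_\chi~.
\]
By \eqref{kernel}, convolution with $\KK$ is bounded for $\|\cdot\|_\chi$,
uniformly in $a$ and $\ell$, and $\langle|\KK|^2\rangle^{1/2}\in L^1(\R)$.
Using also the Poincar\'e-Wirtinger inequality, we get
\begin{equation}\label{BS}
\begin{gathered}
  \|\hu\|_\chi\le C\|\ho\|_\chi\le C\|\partial_2\omega\|_\chi~,\qquad
  \|p\|_\chi\le CR\|\hu\|_\chi~,\\
  \|\hu\|_{L^\infty}^2\le C\|\langle\ho^2\rangle\|_{L^\infty}\le CR^2~.
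\end{gathered}
\end{equation}
We shall use two properties of the heat semigroup:
\begin{align}\label{heat1}
  \|\partial_1^je^{\lambda^2\Delta}\langle f\rangle\|_{L^\infty}
  \,&\le\,C_j\lambda^{-j}\min(\lambda,\ell)^{-1/2}[f]_\ell~,&&\lambda>0~,\\
  \label{heat2}
  \|f-e^{\lambda^2\Delta}\langle f\rangle\|_\chi
  \,&\le\,C\lambda\|\nabla f\|_\chi~,&&1\le\lambda\le\ell~.
\end{align}
For the first one, apply the Cauchy-Schwarz inequality on intervals of length
$\lambda$. The second one follows from
$\|\widehat f\|_\chi\le\|\partial_2f\|_\chi$ and from the bound
$\|g-g(\cdot-y)\|_\chi\le|y|e^{|y|/\ell}\|g'\|_\chi$ with $g=\langle f\rangle$.

\section{A weighted energy estimate}\label{secEner}

In \cite{GS2} the energy up to time $T$ is controlled with weights of width
$(1+R)\sqrt T$. The width can be reduced because the inviscid fluxes are
quadratic in $\hu$, and $\hu$ is controlled by the dissipation of enstrophy.

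\begin{proposition}\label{energy}
There exists $C_0\ge1$ such that, if $T>0$ and $\chi$ is a weight of width
$\ell\ge\ell(T):=C_0(1+R)\sqrt{\log(e+T)}+\sqrt T$, then
\[
  \sup_{0\le t\le T}\Bigl(\|u\|_\chi^2+(1+t)\|\omega\|_\chi^2\Bigr)
  +\int_0^T(1+t)\|\nabla\omega\|_\chi^2\dd t\,\le\,CR^2\ell~.
\]
\end{proposition}

\noindent{\bf Proof.} We start from the identities
\begin{align*}
  \frac{\D}{\D t}\|u\|_\chi^2+2\|\nabla u\|_\chi^2
  \,&=\,\int_\Omega\chi''|u|^2\dd x+\int_\Omega\chi'(2p+|u|^2)u_1\dd x~,\\
  \frac{\D}{\D t}\|\omega\|_\chi^2+2\|\nabla\omega\|_\chi^2
  \,&=\,\int_\Omega\chi''\omega^2\dd x+\int_\Omega\chi'\omega^2u_1\dd x~.
\end{align*}
As $\langle u_1\rangle=0$, in the integrals containing $\chi'$ we may replace
$|u|^2$ by $|u|^2-m^2=2m\hu_2+|\hu|^2$, and $\omega^2$ by
$\omega^2-m'^2=(\omega+m')\ho$. By \eqref{BS} these two integrals are bounded
by $CR\ell^{-1}\|u\|_\chi\|\nabla\omega\|_\chi$ and
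$CR\ell^{-1}\|\nabla\omega\|_\chi^2$, respectively. We choose $C_0$ so that the
latter is at most $\frac12\|\nabla\omega\|_\chi^2$. Since
$\omega^2\le2|\nabla u|^2$, Young's inequality shows that
$F=\|u\|_\chi^2+(1+t)\|\omega\|_\chi^2$ satisfies
\[
  \frac{\D F}{\D t}+(1+t)\|\nabla\omega\|_\chi^2
  \,\le\,\frac1{\ell^2}\Bigl(1+\frac{CR^2}{1+t}\Bigr)F~.
\]
The coefficient of $F$ has integral at most $C$ over $[0,T]$, and
$F(0)\le CR^2\ell$. Gronwall's lemma concludes the proof. \QED

\medskip
Note that $\ell(T)=\OO(\Lambda)$ as long as $T=\OO(\Lambda)$.

\section{The end of the turbulent period}\label{secEnd}

\subsection{Relative enstrophy}

\begin{lemma}\label{relative}
There exists $\delta\in(0,1)$ with the following property. Let $h(x_1,t)$ solve
the heat equation for $t\ge s$, with $|h|\le\Lambda$ and $|h''|\le\delta$, and
let $f=\omega-h$. If $\chi$ has width $\ell\ge\Lambda/\delta$, then
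\[
  \|f(t)\|_\chi^2+\int_s^t\|\nabla f(t')\|_\chi^2\dd t'\,\le\,e\,\|f(s)\|_\chi^2~,
  \qquad s\le t\le s+\ell^2~.
\]
\end{lemma}

\noindent{\bf Proof.} We have $\partial_tf+u\cdot\nabla f+u_1h'=\Delta f$ and
$\widehat f=\ho$. In particular $\langle u_1f\rangle=\sigma'$, and we can
integrate by parts in the production term:
\[
  \frac{\D}{\D t}\|f\|_\chi^2+2\|\nabla f\|_\chi^2
  =\int_\Omega\Bigl(\chi''f^2+\chi'(f+\langle f\rangle)u_1\ho
  +2(\chi h''+\chi'h')\sigma\Bigr)\dd x~.
\]
Here $|f|\le2\Lambda$, and $|h'|\le C\Lambda$ by interpolation. Using
\eqref{BS}, we bound the right-hand side by
$\ell^{-2}\|f\|_\chi^2+C\delta\|\partial_2f\|_\chi^2$. It suffices to take
$C\delta\le1$. \QED

\subsection{Improving the reference flow}

Lemma~\ref{relative} does not give decay by itself, because there is no
Poincar\'e inequality for $\langle f\rangle$. We therefore transfer the large
scales of $f$ to $h$, repeatedly.

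\begin{proposition}\label{onset}
There are universal constants $C_1,C_2\ge1$ such that, with
$T_1=C_1\Lambda^{6/7}$,
\[
  \|\hu(t)\|_{W^{4,\infty}}\,\le\,e^{-(t-T_1)/C_2}~,\qquad t\ge T_1~.
\]
\end{proposition}

\noindent{\bf Proof.} Let $A$ and $M$ be large universal constants, to be
chosen in that order. Until they are fixed, $C$ does not depend on them. We set
\begin{gather*}
  \ell=M^2\Lambda~,\qquad\lambda_0=M\Lambda^{3/7}~,\qquad
  \lambda_n=\max(2^{-n}\lambda_0,1)~,\\
  t_0=\lambda_0^2~,\qquad t_{n+1}=t_n+A\lambda_n^2~.
\end{gather*}
For large $M$ we have $\ell\ge\ell(t_0)$, $\ell\ge\Lambda/\delta$ and
$\ell^2\ge A\lambda_0^2$. Proposition~\ref{energy} gives
\[
  [\omega(t_0)]_\ell\,\le\,CR\ell^{1/2}\lambda_0^{-1}\,\le\,C\Lambda^{15/14}
  \,=\,\epsilon\lambda_0^{5/2}~,\qquad\epsilon=CM^{-5/2}~.
\]
We construct solutions $h_n(x_1,t)$ of the heat equation, defined for
$t\ge t_n$, such that
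\begin{gather}\label{ind1}
  |h_n|\le(1-2^{-n})\Lambda~,\qquad|h_n''|\le(1-2^{-n})\delta~,\\
  \label{ind2}
  X_n:=[\omega(t_n)-h_n(t_n)]_\ell\,\le\,\epsilon\,2^{-n}\lambda_n^{5/2}~.
\end{gather}
We take $h_0=0$. Given $h_n$, let $f=\omega-h_n$. By Lemma~\ref{relative},
$[f(s)]_\ell\le2X_n$ for $s\in[t_n,t_{n+1}]$. For each such $s$ we define
\[
  h^s(t)\,=\,h_n(t)+e^{(t-s+\lambda_n^2)\Delta}\langle f(s)\rangle~,\qquad t\ge s~.
\]
It follows from \eqref{heat1} and \eqref{ind2} that
\[
  |h^s-h_n|\le C\epsilon2^{-n}\lambda_0^2\le CM^{-1/2}2^{-n}\Lambda~,\qquad
  |(h^s-h_n)''|\le C\epsilon2^{-n}~.
\]
If $M$ is large, $h^s$ thus satisfies \eqref{ind1} at rank $n+1$. We may then
apply Lemma~\ref{relative} to $h^s$, and with \eqref{heat2} we obtain, for any
weight of width $\ell$,
\[
  \|\omega(t_{n+1})-h^s(t_{n+1})\|_\chi^2
  \le e\|f(s)-e^{\lambda_n^2\Delta}\langle f(s)\rangle\|_\chi^2
  \le C\lambda_n^2\|\nabla f(s)\|_\chi^2~.
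\]
The times $s$ for which the right-hand side is small depend on the center of
the weight. For this reason we define $h_{n+1}$ as the {\em average} of $h^s$
over $s\in[t_n,t_{n+1}]$. It satisfies \eqref{ind1}, and by convexity and
Lemma~\ref{relative}
\[
  X_{n+1}^2\,\le\,\frac CA\,\sup_a\int_{t_n}^{t_{n+1}}\|\nabla f(s)\|_\chi^2\dd s
  \,\le\,\frac CA\,X_n^2~.
\]
We fix $A$ so that $X_{n+1}\le X_n/16$. As $\lambda_{n+1}\ge\lambda_n/2$, this
gives \eqref{ind2} at rank $n+1$.

For $t\in[t_n,t_{n+1}]$ we now have
$[\hu(t)]_1\le C[\ho(t)]_\ell\le CX_n\le C\Lambda^22^{-n}$. Moreover
$t_n\to\infty$ and $t_{n+1}\le C\Lambda^{6/7}+An$. The Gagliardo-Nirenberg
inequality
$\|\hu\|_{W^{4,\infty}}\le C[\hu]_1^{1/6}\|\hu\|_{W^{5,\infty}}^{5/6}$ and
\eqref{rough} then give
\[
  \|\hu(t)\|_{W^{4,\infty}}\,\le\,C\Lambda^{16}e^{-(t-C\Lambda^{6/7})/C_2}~,
  \qquad t\ge t_0~.
\]
The prefactor is absorbed by taking $C_1$ large. \QED

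\section{Sharp estimates in the laminar regime}\label{secLam}

\subsection{Decay of the oscillating part}

\begin{proposition}\label{sharp}
There exists $T_2=C\Lambda^{6/7}\ge T_1$ such that
\[
  \|\hu(t)\|_{L^\infty}+\|\ho(t)\|_{L^\infty}\,\le\,R\,e^{-4\pi^2(t-T_2)}~,
  \qquad t\ge0~.
\]
\end{proposition}

\noindent{\bf Proof.} We first claim that
\begin{equation}\label{mder}
  \|\partial_1^jm(t)\|_{L^\infty}\,\le\,CT_1^{3/2}t^{-j/2}~,\qquad t\ge2T_1~,
  \quad j=2,3~.
\end{equation}
Indeed, $m(t)=e^{(t-T_1)\Delta}m(T_1)-\int_{T_1}^te^{(t-s)\Delta}\sigma'(s)\dd s$.
By Proposition~\ref{energy} we have $[m(T_1)]_{\ell(T_1)}\le C\Lambda^{3/2}\le
CT_1^{7/4}$, and \eqref{heat1} gives the desired bound for the first term. By
Proposition~\ref{onset}, the $j$-th derivative of the second term is at most
$C\int_{T_1}^t(1+t-s)^{-(j+1)/2}e^{-(s-T_1)/C_2}\dd s\le Ct^{-(j+1)/2}$.

Next let $b(t)=\|\hu(t)\|_{L^\infty}$ and
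$q=e^{8\pi^2t}\langle\ho^2\rangle$. We multiply the equation
\[
  \partial_t\ho+m\partial_2\ho+\hu\cdot\nabla\ho+u_1m''-\sigma''\,=\,\Delta\ho
\]
by $2\ho$ and average in $x_2$. The cubic term is at most
$(b/\pi)\langle|\nabla\ho|^2\rangle$, and
$\langle|\nabla\ho|^2\rangle\ge4\pi^2\langle\ho^2\rangle$. Since $b\le1$ for
$t\ge T_1$, we find
\begin{equation}\label{qeq}
  \partial_tq\,\le\,q''+4\pi bq-2e^{8\pi^2t}m''\sigma'~,\qquad t\ge T_1~.
\end{equation}
The bound on $m''$ is not integrable in time, but the bound on $m'''$ is. Fix
$t\ge4T_1$ and a weight $\chi$ of width $\sqrt t$. We integrate \eqref{qeq}
against $\chi$, move the derivative off $\sigma$, and use \eqref{BS} and
\eqref{mder}. For $2T_1\le s\le t$ this gives
\[
  \frac{\D}{\D s}\int_\R\chi q\dd x_1\,\le\,
  C\Bigl(\frac1t+b(s)+\frac{T_1^{3/2}}{s^{3/2}}\Bigr)\int_\R\chi q\dd x_1~.
\]
The coefficient has integral at most $CT_1$, and $q(2T_1)\le R^2e^{CT_1}$.
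Hence
\begin{equation}\label{qav}
  \int_\R\chi\,q(s)\dd x_1\,\le\,R^2e^{CT_1}\sqrt t~,\qquad2T_1\le s\le t~.
\end{equation}

To get a pointwise bound, set $q_*(t)=\sup_{s\le t}\|q(s)\|_{L^\infty}$. On
$[t/2,t]$ we have $b\le C/t$, and $e^{8\pi^2s}|\sigma'(s)|\le Cq_*(t)$ by
\eqref{meq} and \eqref{BS}. If $\tau\le t/2$, the comparison principle applied
to \eqref{qeq} on $[t-\tau,t]$, together with \eqref{qav}, yields
\[
  \|q(t)\|_{L^\infty}\,\le\,CR^2e^{CT_1}(t/\tau)^{1/2}+CT_1^{3/2}(\tau/t)\,q_*(t)~.
\]
We take for $\tau/t$ a small multiple of $T_1^{-3/2}$, so that the last term is
at most $q_*(t)/2$. Since $q_*(4T_1)\le R^2e^{CT_1}$, we conclude that
$q_*(t)\le R^2e^{CT_1}$ for all $t$. By \eqref{BS}, this is the desired
estimate on $\hu$.

Finally, $\partial_t\ho-\Delta\ho=-\div\widehat{u\omega}$, and
$\|\widehat{u\omega}\|_{L^\infty}\le C\Lambda^3\|\ho\|_{L^\infty}$ by
Theorem~\ref{old}. If
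$\omega_*(t)=\sup_{s\le t}e^{4\pi^2s}\|\ho(s)\|_{L^\infty}$, Duhamel's formula
on intervals of length $\tau\le1$ gives
\[
  \omega_*(t)\,\le\,CR+C\tau^{-1/4}q_*(t)^{1/2}+C\Lambda^3\tau^{1/2}\omega_*(t)~.
\]
Taking for $\tau$ a small multiple of $\Lambda^{-6}$, we get
$\omega_*(t)\le Re^{CT_1}$. \QED

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{sharp} and \eqref{meq},
\begin{equation}\label{sigma}
  \|\sigma'(t)\|_{L^\infty}\,\le\,R^2e^{-8\pi^2(t-T_2)}~,\qquad t\ge0~.
\end{equation}

\noindent{\bf The velocity.} Since $|\hu|\le CR$, it is enough to bound $m$.
Let $t\le2T_2$ and $\ell=\ell(2T_2)\le C\Lambda$. If $|m(a,t)|=U$, then
$|m|\ge U/2$ for $|x_1-a|\le U/(2R)$, because $|m'|\le R$.
Proposition~\ref{energy} therefore implies $U^2\min(U/R,\ell)\le CR^2\ell$, so
that $U\le CR\Lambda^{1/3}$. After time $2T_2$, the norm $\|m\|_{L^\infty}$
increases by at most $\int_{2T_2}^\infty\|\sigma'\|_{L^\infty}\dd t\le CR$.
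This proves \eqref{main1}.

\medskip\noindent{\bf The vorticity.} If $t\le4T_2$, then
$t\le C(1+R)^{4/3}$, and the first bound in \eqref{main2} follows from
$|\omega|\le R$. If $t\ge4T_2$, then $|\ho(t)|\le Re^{-t}$, and we write
\[
  m'(t)=\partial_1e^{t\Delta}m(0)-\int_0^{t/2}\partial_1^2e^{(t-s)\Delta}\sigma(s)\dd s
  -\int_{t/2}^t\partial_1e^{(t-s)\Delta}\sigma'(s)\dd s~.
\]
The first term is bounded by $R_u/\sqrt{\pi t}$, and the last one by $CR^2/t$
in view of \eqref{sigma}. In the middle term, evaluated at $x_1=a$, the kernel
is bounded by $Ct^{-3/2}\chi$ for any weight $\chi$ of width at least $\sqrt t$
centered at $a$. Let $I_n$ be the set of $s\in[0,t/2]$ such that
$2^n\le1+s<2^{n+1}$. On $I_n$ we use Proposition~\ref{energy} with the width
$\ell_n=C(1+R)\sqrt{n+1}+\sqrt t$, and we find
\[
  \int_{I_n}\int_\R\chi|\sigma|\dd x_1\dd s\,\le\,
  C\int_{I_n}\|\nabla\omega\|_\chi^2\dd s\,\le\,C2^{-n}R^2\ell_n~.
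\]
Summing over $n\ge0$, we arrive at an estimate which implies \eqref{main2}:
\[
  \|\omega(t)\|_{L^\infty}\,\le\,\frac{R_u}{\sqrt{\pi t}}
  +C\Bigl(\frac{R^2}t+\frac{R^3}{t^{3/2}}\Bigr)+Re^{-t}~,\qquad t\ge4T_2~.
\]

\noindent{\bf The limiting shear flow.} Let $\Pi$ be a Fourier multiplier on
$\R$ whose symbol is smooth, real and even, equal to $1$ for $\xi^2\le5\pi^2$
and to $0$ for $\xi^2\ge6\pi^2$. As operators on $L^\infty(\R)$,
\[
  \|e^{\tau\Delta}(1-\Pi)\|\le Ce^{-4\pi^2\tau}~,\qquad
  \|e^{-\tau\Delta}\Pi\|\le Ce^{7\pi^2\tau}~,\qquad\tau\ge0~.
\]
Indeed, the first bound is obvious for $\tau\le1$, and in the other cases it
suffices to estimate the $H^1$ norm of the symbol. By \eqref{sigma},
\[
  m_\infty(t)\,=\,e^{t\Delta}\Bigl(\Pi m(0)-\int_0^\infty e^{-s\Delta}\Pi\sigma'(s)\dd s\Bigr)
\]
is a bounded solution of the heat equation, and $m(t)-m_\infty(t)$ is equal to
\[
  e^{t\Delta}(1-\Pi)m(0)-\int_0^te^{(t-s)\Delta}(1-\Pi)\sigma'(s)\dd s
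  +\int_t^\infty e^{(t-s)\Delta}\Pi\sigma'(s)\dd s~.
\]
This is bounded by $C(R+R^2e^{8\pi^2T_2})e^{-4\pi^2t}$. Returning to the
original frame and using Proposition~\ref{sharp}, we obtain \eqref{main3} with
$T_*=CT_2$. \QED

\section{Late instabilities}\label{secLate}

We turn to Theorem~\ref{relapse}. The solution is a perturbation of a shear
flow which, at time $T$ and near the origin, is close to a large multiple of an
unstable polynomial profile. Far to the right the profile is affine, and there
we place a small wave packet whose velocity field is felt near the origin only
during a very short time around $T$. Before that time its influence is so small
that no information on the stability of the shear flow is needed.

Throughout, $k=2\pi$, $k_j=2\pi j$ and $e_2=(0,1)^\top$. We denote by $f^{[j]}$
the coefficient of $e^{ik_jx_2}$ in the Fourier series of $f$, and
$\FF f(\xi)=\int_\R e^{-i\xi x}f(x)\dd x$.

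\subsection{The Rayleigh equation}

Given $\kappa>0$ and $V\in L^1(\R,\C)$, let $\phi_\pm$ be the Jost solutions of
$\phi''=(\kappa^2+V)\phi$, which behave like $e^{\mp\kappa x}$ as
$x\to\pm\infty$, and let
$\DD(V,\kappa)=(\phi_-'\phi_+-\phi_-\phi_+')/(2\kappa)$. Iterating the Volterra
equation
\[
  e^{\kappa x}\phi_+(x)\,=\,1+\int_x^\infty\frac{1-e^{-2\kappa(y-x)}}{2\kappa}
  \,V(y)\,e^{\kappa y}\phi_+(y)\dd y
\]
and its analog for $\phi_-$, one obtains the classical formulas
\begin{equation}\label{Jost}
  |\phi_\pm(x)|\le e^{\|V\|_{L^1}/(2\kappa)}e^{\mp\kappa x}~,\qquad
  \DD(V,\kappa)=1+\frac1{2\kappa}\int_\R Ve^{\kappa x}\phi_+\dd x~.
\end{equation}
The same series shows that $e^{\pm\kappa x}\phi_\pm\in L^\infty$ and $\DD$ are
holomorphic functions of $V/\kappa\in L^1$, Lipschitz on bounded sets uniformly
in $\kappa$. If $\DD\neq0$, the Green function of $-\partial_x^2+\kappa^2+V$ is
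$\phi_-(\min(x,y))\phi_+(\max(x,y))/(2\kappa\DD)$.

The next lemma is proved in Section~\ref{secApp}.

\begin{lemma}\label{poly}
There exist a real odd polynomial $P$ of degree five with positive leading
coefficient, a number $c_*\in\C$, and $0<\beta_1<k\Im c_*<\beta_2$, such that
the potentials $W_c=P''/(P-c)$ satisfy $\DD(W_{c_*},k)=0$ and
\begin{equation}\label{lines}
  \|W_c\|_{L^1}\le Ck_j~,\quad|\DD(W_c,k_j)|\ge1/C~,\qquad\hbox{if }j\ge1~,
  \quad k_j\Im c\in\{\beta_1,\beta_2\}~.
\end{equation}
\end{lemma}

\subsection{The shear flow}

Let $N$ be a large integer and let $T\ge T_0(N)$ be large. We set
\[
  \gamma=T^N~,\quad X=T^2~,\quad d=\gamma^{3/4}~,\quad w=d/T~,\quad
  D=\gamma^3~,\quad\epsilon=e^{-100d}~.
\]
We write $f\preceq g$ if $f\le T^Cg$ with $C$ {\em independent of} $N$. Thus any
negative power of $\gamma$ beats the factors hidden in this notation once $N$
is large enough, and $N$ is fixed at the end of the proof accordingly. A
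quantity is called {\em negligible} if it is bounded by
$\exp(-\gamma^{5/4}/C)$.

The polynomial $Q=P-TP''+\frac12T^2P''''$ satisfies $e^{T\Delta}Q=P$. Moreover
$Q(X)\asymp X^5$, $|Q'|\le CX^4$ on $[-X,X]$, and $Q'>0$ for
$X/4\le|x_1|\le X$. We define
\[
  S=\frac{\gamma Q(X)}{d-X}\asymp\gamma^{1/4}T^{10}~,\qquad
  \Gamma=Sw\asymp\gamma T^9~,\qquad B_*(x_1)=-S(x_1-d)~.
\]
Note that $S^2T^3\ll d$, and that negligible quantities are much smaller than
$\epsilon^2e^{-\Gamma T}$. Let $B_0$ be the continuous function which equals
$\gamma Q$ on $[-X,X]$, equals $B_*$ on $[X,D]$, and is constant on the two
remaining half-lines. Our shear flow is $Be_2$, where $B(t)=e^{t\Delta}B_0$. We
also set $E=B-B_*$ and $\mu=B(T)/\gamma$.

The following bounds are read off from the heat kernel. For $0<t\le T+1$,
\begin{equation}\label{B1}
\begin{gathered}
  |B'|\le C\gamma T^8~,\qquad|E|+|E'|\le\gamma^2(1+|x_1|)~,\\
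  E,\ E',\ B''\hbox{ are negligible on }[d/2,D/2]~.
\end{gathered}
\end{equation}
For $|t-T|\le1$ and $2\le n\le4$,
\begin{equation}\label{B2}
\begin{gathered}
  \|\partial_1^nB\|_{L^1\cap L^\infty}\preceq\gamma~,\qquad
  |\partial_1^nB|\le\gamma e^{-2kx_1}\hbox{ on }[2X,d/2]~,\\
  \|B/\gamma-\mu\|_{W^{2,\infty}}\preceq|t-T|~.
\end{gathered}
\end{equation}

The Rayleigh potentials $V_c=\mu''/(\mu-c)$ are close to those of $P$. This is
also proved in Section~\ref{secApp}.

\begin{lemma}\label{approx}
As $T\to\infty$, $\|V_c-W_c\|_{L^1}\to0$ uniformly for $\Im c\ge T^{-10}$.
\end{lemma}

Consequently \eqref{lines} holds for $V_c$ when $1\le j\le J:=T^9$. By
Hurwitz's theorem, there also exist $c_T\to c_*$ such that
$\DD(V_{c_T},k)=0$. The corresponding Jost solution $\phi=\phi_+$ is a multiple
of $\phi_-$, with a factor that converges as $T\to\infty$. So \eqref{Jost} and
Lemma~\ref{approx} give
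\begin{equation}\label{mode}
  |\phi(x)|\le Ce^{-k|x|}~,\qquad
  \int_{-\infty}^{d/2}V_{c_T}\,\phi\,e^{kx}\dd x\,=\,-2k+o(1)~.
\end{equation}

\subsection{The wave packet}

Let $\Phi(z)=\exp(-\cosh z)$. This function decays doubly exponentially in the
strip $|\Im z|\le3/2$, hence $|\FF\Phi(\xi)|\le Ce^{-|\xi|}$. Our initial data
are $u_0=B_0e_2+\KK*\eta_0$, where
\[
  \eta_0(x)\,=\,2\epsilon\,\Phi\Bigl(\frac{x_1-d}w\Bigr)e^{kx_1}
  \cos\bigl(kx_2+kTB_*(x_1)\bigr)~.
\]
One has $|\eta_0|\le\epsilon e^{7d}$ and $R_u,R_\omega\le\gamma^4$. We shall
prove \eqref{relapse1} for these data, which gives Theorem~\ref{relapse} with
$\theta=1/(4N)$.

We first let the packet evolve in the Couette flow $B_*e_2$. Let $a$ be the
finite energy field such that $B_*e_2+a$ solves the Navier-Stokes equations
and $a(0)=\KK*\eta_0$. Its vorticity $\eta$ satisfies
\begin{equation}\label{etaeq}
  \partial_t\eta+B_*\partial_2\eta+a\cdot\nabla\eta\,=\,\Delta\eta~.
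\end{equation}

\begin{lemma}\label{packet}
For $0\le t\le T+1$ we have $\|a\|_{W^{1,\infty}}+\|a\|_{H^1}\le e^{-2d}$ and
\begin{equation}\label{pack1}
  |\widehat a|\le Ce^{d-|x_1-d|}~,\qquad
  |\eta|\le e^{-\sqrt\gamma\,|x_1-d|/4}\quad\hbox{if }|x_1-d|\ge d/4~.
\end{equation}
In the region $x_1\le d/2$,
\begin{equation}\label{pack2}
  |\widehat a|\le e^{-d-\Gamma|t-T|}~,\qquad
  \bigl|a_1-\Re\bigl(ig(t)e^{k(x_1+ix_2)}\bigr)\bigr|
  \le\epsilon^2e^{21d-\Gamma|t-T|}~,
\end{equation}
where
\begin{equation}\label{gdef}
  g(t)\,=\,\epsilon w\,(\FF\Phi)\bigl(k\Gamma(T-t)\bigr)
  \exp\bigl(-k^2S^2t^3/3-ik^2St^2\bigr)~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} {\em Localization in frequency.} As is customary in the
study of mixing \cite{MV,BM}, we use a norm that follows the shear:
\[
  \|f\|_{(t)}\,=\,\sum_{j\in\Z}\int_\R(1+|\xi|+|k_j|)\,
  e^{w|\xi-k_jS(t-T)|}\,|\FF f^{[j]}(\xi)|\dd\xi~.
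\]
It is an algebra norm, and it controls $W^{1,\infty}$. The function
$e^{kz}\Phi((z-d)/w)$ has $L^1$ norm at most $e^{kd+Cw\log w}\le e^{7d}$ on the
lines $\Im z=\pm3w/2$. Shifting the contour, we get
$\|a(0)\|_{(0)}+\|a(0)\|_{H^1}\le\epsilon e^{8d}$.

In Fourier variables, the linearized velocity equation consists of a transport
in $\xi$ at speed $k_jS$, which leaves the exponential weight invariant, a
rotation of the phase, a matrix multiplier of size $CS$, and the dissipation.
Since $\int_0^\tau(\xi+k_jSs)^2\dd s\ge\tau\xi^2/4$, its propagator $U(t,s)$
satisfies
\[
  \|U(t,s)f\|_{(t)}+(t-s)^{1/2}\|U(t,s)\nabla f\|_{(t)}
  \,\le\,Ce^{CS(t-s)}\|f\|_{(s)}~,
\]
and the same bound holds in $H^1$. As $ST\ll d$, Picard iteration converges on
$[0,T+1]$ in both norms. With $a^{\rm lin}(t)=U(t,0)a(0)$, it gives
\begin{equation}\label{picard}
  \|a\|_{(t)}+\|a\|_{H^1}\le\epsilon e^{9d}~,\qquad
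  \|a-a^{\rm lin}\|_{(t)}\le\epsilon^2e^{19d}~.
\end{equation}

{\em Localization in space.} Since $|a_1|\le1$, both functions
$\exp(\pm\sqrt\gamma(x_1-d)+\sqrt\gamma\,d/8+2\gamma t)$ are supersolutions of
\eqref{etaeq}, and they dominate $|\eta_0|$ because $d/w=T\gg\log\gamma$. As
$\gamma T\ll\sqrt\gamma\,d$, this proves the bound on $\eta$ in \eqref{pack1},
and the same bound for $\eta^{\rm lin}=\curl a^{\rm lin}$. In particular
$|\eta|\le e^{d-|x_1-d|}$ everywhere, and the bound on $\widehat a$ in
\eqref{pack1} follows from \eqref{kernel}.

{\em The far field.} Let $f$ be either $\widehat a$ or
$\widehat a-a^{\rm lin}$. We use Ewald's splitting
\begin{equation}\label{ewald}
  f\,=\,e^{\alpha\Delta}f-\int_0^\alpha\nabla^\perp e^{s\Delta}\curl f\dd s~,
\end{equation}
with $\alpha=w/(1+\Xi)$ and $\Xi=S|t-T|$. Only modes $j\neq0$ are present. If
$|\xi|\le\Xi$, then $|\xi-k_jS(t-T)|\ge\Xi$, and otherwise
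$\alpha\xi^2\ge w(\Xi-1)$. Thus
$|e^{\alpha\Delta}f|\le e^{w-w\Xi}\|f\|_{(t)}$. In the integral, the vorticity
located outside the strip $|x_1-d|\le d/4$ gives a negligible contribution. At
a point with $x_1\le d/2$, the rest contributes at most
$C\sqrt\alpha\,e^{-d^2/(128\alpha)}\|f\|_{(t)}\le e^{-w\Xi}\|f\|_{(t)}$. Since
$w\Xi=\Gamma|t-T|$, it follows from \eqref{picard} that, for $x_1\le d/2$,
\[
  |\widehat a|\le\epsilon e^{10d-\Gamma|t-T|}~,\qquad
  |\widehat a-a^{\rm lin}|\le\epsilon^2e^{20d-\Gamma|t-T|}~.
\]

It remains to compute $a_1^{\rm lin}$, which contains only the modes $j=\pm1$.
Write $(\eta^{\rm lin})^{[1]}=e^{kx_1}v(x_1-d,t)$. The Biot-Savart law reads
$(a_1^{\rm lin})^{[1]}=\frac i2e^{-k|\cdot|}*(\eta^{\rm lin})^{[1]}$. For
$x_1\le d/2$ this equals $\frac i2e^{kx_1}\FF v(0,t)$, up to a negligible
error. Finally
\[
  (\partial_t+kS\partial_\xi)\FF v=(-\xi^2+2ik\xi)\FF v~,\qquad
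  \FF v(\xi,0)=\epsilon w\,(\FF\Phi)(w(\xi+kST))~,
\]
and integrating along characteristics we find $\FF v(0,t)=g(t)$. \QED

\subsection{The quiet period}

Since $B$ and $B'$ are bounded, the usual finite energy theory and uniqueness
show that $\tilde u=u-Be_2$ stays in $H^1(\Omega)$. The remainder
$r=\tilde u-a$ vanishes at $t=0$ and satisfies
\[
  \partial_tr+(u\cdot\nabla)r+B'r_1e_2+(r\cdot\nabla)a+\nabla\tilde p
  \,=\,\Delta r-E\partial_2\widehat a-E'\widehat a_1e_2~.
\]
We have $\|(|E|+|E'|)\widehat a\|_{L^2}\le e^{-\Gamma|t-T|}$. To see this, use
\eqref{B1} together with \eqref{pack2} on $[-D/2,d/2]$, and with \eqref{pack1}
elsewhere. We take the scalar product of the equation with $r$, and integrate
by parts in the term $E\partial_2\widehat a$. As $\gamma T^8\ll\Gamma$, we
obtain
\[
  \frac{\D}{\D t}\|r\|_{L^2}^2+\|\nabla r\|_{L^2}^2
  \,\le\,\Gamma\|r\|_{L^2}^2+e^{-2\Gamma|t-T|}~,
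\]
and therefore
\begin{equation}\label{before}
  \|r(t)\|_{L^2}^2+\int_0^t\|\nabla r\|_{L^2}^2\dd t'\,\le\,e^{-2\Gamma(T-t)}~,
  \qquad0\le t\le T~.
\end{equation}
By \eqref{ewald}, $\|\widehat r\|_{L^\infty}\le C\alpha^{-1/2}\|r\|_{L^2}
+C\alpha^{1/2}\|\curl r\|_{L^\infty}$ for $\alpha\le1$, and
$|\curl r|\le C\gamma T^8$ by the maximum principle. Taking
$\alpha=e^{-\Gamma}$, we get $\|\hu(t)\|_{L^\infty}\le e^{-d}$ for $t\le T-1$.
This proves the first half of \eqref{relapse1}.

\subsection{The burst}

We now assume that $\|\hu(t)\|_{L^\infty}\le T$ for all $t\le T+1$, and seek a
contradiction. The function $m-B$ solves \eqref{meq} with zero initial data and
$|\sigma|\le T^2$, so that $\|\tilde u\|_{L^\infty}\preceq1$. In the energy
identity for $\tilde u$, the production term is
$-\int B'\sigma\dd x_1\le T^2\|B_0'\|_{L^1}\preceq\gamma^{13/4}$. Hence
\begin{equation}\label{after}
  \int_{T-1}^{T+1}\|r\|_{H^1}^2\dd t\,\le\,\gamma^4~.
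\end{equation}

\noindent{\em Step 1: The equation near time $T$.} Let $\zeta=\curl r$ and
$H=\tilde u\zeta+r\eta+E\eta e_2$. Then
\begin{gather*}
  \partial_t\zeta+B\partial_2\zeta+B''\KK_1*\zeta-\Delta\zeta=-B''a_1-\div H~,\\
  \partial_t\langle r_2\rangle-\langle r_2\rangle''=-\langle H_1\rangle~.
\end{gather*}
We introduce the fast time $s=\gamma(t-T)$ and a smooth cutoff
$0\le\varphi(s)\le1$, equal to $1$ for $|s|\le\gamma^{7/8}/2$ and to $0$ for
$|s|\ge\gamma^{7/8}$, with $|\dot\varphi|\le1$. On its support we have
$|t-T|\le\tau:=\gamma^{-1/8}$. The function $Z=\varphi\zeta$ satisfies
\begin{equation}\label{Zeq}
  \partial_sZ+\mu\partial_2Z+\mu''\KK_1*Z-\gamma^{-1}\Delta Z
  \,=\,F_0+F_1+F_2-\gamma^{-1}\div(\varphi H)~,
\end{equation}
where
\begin{align*}
  F_0&=-\varphi\,\mu''\,\mathbf 1_{\{x_1\le d/2\}}\Re\bigl(ige^{k(x_1+ix_2)}\bigr)~,\\
  F_1&=(\mu-B/\gamma)\partial_2Z+(\mu-B/\gamma)''\,\KK_1*Z~,\\
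  F_2&=\dot\varphi\,\zeta-\varphi\gamma^{-1}B''a_1-F_0~.
\end{align*}
To compensate for the growth of $e^{kx_1}$, we use the weight and the norm
\[
  \rho(x_1)=e^{-k\min(\max(x_1,0),2X)}~,\qquad
  \nn f^2=\int_\R\bigl(e^{-2\beta_1s}+e^{-2\beta_2s}\bigr)\|\rho f(s)\|_{L^2}^2\dd s~.
\]
Since $\rho(x)/\rho(y)\le e^{k\min(|x-y|,2X)}$, an operator on $\R$ whose kernel
is bounded by $Ce^{-k|x-y|}$ has norm at most $CX$ for
$\|\rho\,\cdot\|_{L^2}$. By \eqref{kernel}, the same is true of convolution
with $\KK$. We set
\[
  \NN=\nn Z+\nn{\varphi\langle r_2\rangle}<\infty~,\qquad
  A=\gamma\epsilon S^{-1}e^{-k^2S^2T^3/3}\,\ge\,\epsilon e^{-d}~.
\]
As $\gamma+S^2T^2\ll\Gamma$, formula \eqref{gdef} and dominated convergence
show that, for bounded $z\in\C$,
\begin{equation}\label{pulse}
  |\varphi g|\preceq Ae^{-T|s|}~,\qquad
  \Bigl|\int_\R e^{-zs}\varphi g\dd s\Bigr|=(\Phi(0)+o(1))A~.
\end{equation}
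We claim that
\begin{equation}\label{forces}
  \nn{F_0}\preceq A~,\qquad
  \nn{F_2}+\nn{\dot\varphi\langle r_2\rangle}\preceq\tau A~,\qquad
  \nn{\varphi H}\preceq\NN+\tau A~.
\end{equation}
The first bound follows from \eqref{B2} and \eqref{pulse}. The terms containing
$\dot\varphi$ are bounded by $\exp(-\gamma^{7/8}/C)\ll\tau A$, by
\eqref{before} for $s<0$ and by \eqref{after} for $s>0$. In the rest of $F_2$,
the region $x_1\ge d/2$ is negligible by \eqref{B1} and \eqref{pack1}. For
$x_1\le d/2$, replacing $a_1$ by its approximation in \eqref{pack2} costs
$\preceq\epsilon^2e^{21d}\ll\tau A$. Replacing then $B''/\gamma$ by $\mu''$
costs $\preceq\tau A$, by \eqref{B2} with $n=4$. The last bound in
\eqref{forces} holds because $|\tilde u|+|\eta|\preceq1$,
$r=\KK*\zeta+\langle r_2\rangle e_2$, and $\|E\eta\|_{L^2}$ is negligible.

\medskip\noindent{\em Step 2: We have $\NN\preceq A$.} Suppose that $f$ has
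compact support in $s$ and solves
$\partial_sf+b\,\partial_2f-\gamma^{-1}\Delta f=F+\gamma^{-1}\div G$, with
$b(x_1,s)$ real. Testing with $e^{-2\beta_is}\rho^2f$ and using
$|\rho'|\le k\rho$, we obtain
\begin{equation}\label{basic}
  \nn f\,\le\,C\nn F+C\gamma^{-1/2}\nn G~.
\end{equation}
We apply this to $\varphi\langle r_2\rangle$, to $\langle Z\rangle$, and to the
part $Z_>$ of $Z$ made of the modes $|j|>J$. In the last case we put $F_1$ back
on the left of \eqref{Zeq} and take $b=B/\gamma$. The nonlocal term is then
absorbed, since $\nn{\gamma^{-1}B''\KK_1*Z_>}\le CT^8J^{-1}\nn{Z_>}$. Thus
\begin{equation}\label{easy}
  \nn{\varphi\langle r_2\rangle}+\nn{\langle Z\rangle}+\nn{Z_>}
  \,\preceq\,\tau A+\gamma^{-1/2}\NN~.
\end{equation}

Now let $1\le j\le J$; negative modes follow by conjugation. Let
$\Re z\in\{\beta_1,\beta_2\}$, and write $z=-ik_jc$ and
$\Delta_j=\partial_1^2-k_j^2$. The Laplace transform
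$\vartheta=\int e^{-zs}Z^{[j]}\dd s$ and the stream function
$\psi=\Delta_j^{-1}\vartheta$ satisfy
\begin{equation}\label{OS}
  ik_j(\mu-c)\vartheta-ik_j\mu''\psi-\gamma^{-1}\Delta_j\vartheta\,=\,\tilde F~,
\end{equation}
where $\tilde F$ is the transform of the right-hand side of \eqref{Zeq}. With
$\RR=(ik_j(\mu-c)-\gamma^{-1}\Delta_j)^{-1}$, this can be written as
\[
  \Delta_j\psi-V_c\psi\,=\,\RR\tilde F+\gamma^{-1}\RR\Delta_j(V_c\psi)\,=:\,f~.
\]
Since \eqref{lines} holds for $V_c$, the Green function of $-\Delta_j+V_c$ is
bounded by $Ce^{-k|x-y|}$, so that $\|\rho\psi\|_{L^2}\preceq\|\rho f\|_{L^2}$.
Moreover $\|V_c\|_{W^{2,\infty}}\preceq1$, uniformly in $\Re c$. Hence
\[
  \|\rho\vartheta\|_{L^2}\preceq\|\rho f\|_{L^2}~,\qquad
  \|\rho\Delta_j(V_c\psi)\|_{L^2}\preceq\|\rho\vartheta\|_{L^2}~.
\]
The computation leading to \eqref{basic} shows that $\RR$ has norm at most $C$
for $\|\rho\,\cdot\|_{L^2}$. The second term in $f$ can therefore be absorbed,
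and $\|\rho\vartheta\|_{L^2}\preceq\|\rho\RR\tilde F\|_{L^2}$. We use
Plancherel's theorem on both lines, and estimate $\RR\tilde F$ as in
\eqref{basic}. By \eqref{B2}, the modes $|j|\le J$ of $F_1$ have norm
$\preceq\tau\NN$. Together with \eqref{forces} and \eqref{easy}, this gives
$\NN\preceq A+\tau\NN$. Since $\tau=T^{-N/8}$, we conclude that $\NN\preceq A$
if $N$ is large.

\medskip\noindent{\em Step 3: The unstable mode.} We write \eqref{OS} for $j=1$
and $c=c_T$, and integrate it against $\phi^*=\phi/(\mu-c_T)$, where $\phi$ is
as in \eqref{mode}. The inviscid terms give
$ik\int\phi\,(\Delta_1-V_{c_T})\psi\dd x_1=0$. By \eqref{mode} and
\eqref{pulse}, the contribution of $F_0$ has modulus
\[
  \frac12\,\Bigl|\int_\R e^{-zs}\varphi g\dd s\Bigr|\,
  \Bigl|\int_{-\infty}^{d/2}V_{c_T}\phi\,e^{kx_1}\dd x_1\Bigr|
  \,=\,(k\Phi(0)+o(1))A~.
\]
As $\Re z=k\Im c_T$ stays in a compact subset of $(\beta_1,\beta_2)$, we have
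$\|\rho\int e^{-zs}f\dd s\|_{L^2}\le C\nn f$ for any $f$. In addition
$\|\rho^{-1}\partial_1^n\phi^*\|_{L^2}\preceq1$ for $n\le2$, by \eqref{mode} and
the equation for $\phi$. Moving the derivatives onto $\phi^*$ in the viscous
term and in $\div(\varphi H)$, we find that all remaining contributions are
$\preceq\tau(A+\NN)\preceq\tau A$. Therefore $A\preceq\tau A$, which is
impossible if $N$ is large. This proves the second half of \eqref{relapse1},
and Theorem~\ref{relapse}. \QED

\section{Conclusion and perspectives}\label{secConc}

Theorem~\ref{main} determines the rate of convergence to shear flows, the
asymptotic size of the vorticity, and the time after which the vorticity is
small. For the lifetime of the turbulent period we have upper and lower bounds
that are both powers of $R$, but the exponents are far apart. The upper one
comes from the following balance. By Proposition~\ref{energy}, at most
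$R^{3+o(1)}$ units of energy can gather at one place. Once spread over the
length $\sqrt t$, they produce a mean flow with
$|m'''|\le R^{3/2+o(1)}t^{-7/4}$, and Lemma~\ref{relative} applies when this is
small.

Two questions are thus left open. The first is whether that much energy can
really be concentrated, which also bears on the optimality of \eqref{main1}.
The second is whether the condition on $m'''$ can be weakened for large
perturbations, for instance by exploiting the mixing induced by the mean flow.
Our upper bounds make no use of that effect.

\section{Appendix}\label{secApp}

We shall use the elementary bound
$\int_I|y-c|^{-1}\dd y\le C\log(2+|I|/\Im c)$, valid for any interval
$I\subset\R$ when $\Im c>0$.

\medskip\noindent{\bf Proof of Lemma~\ref{poly}.} The first part is an instance
of the classical instability criterion for odd profiles, see \cite{Lin}. Let
$P(x)=x((1-x^2)^2+\delta)$ with $\delta>0$, so that
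\[
  W_0\,=\,\frac{P''}P\,=\,\frac{20x^2-12}{(1-x^2)^2+\delta}\,\in\,L^1(\R)~.
\]
If $f=(1-x^2)_+^2$, then as $\delta\to0$
\[
  \int_\R(f'^2+W_0f^2)\dd x\,\longrightarrow\,
  \int_{-1}^1(36x^2-12)(1-x^2)^2\dd x\,=\,-\frac{256}{35}~.
\]
For small $\delta$ the operator $-\partial_x^2+W_0$ thus has a negative
eigenvalue, and the real function $\kappa\mapsto\DD(W_0,\kappa)$ has a positive
zero. That zero is simple, because at such a point
$\partial_\kappa\DD=\int\phi_+\phi_-\dd x$, and $\phi_\pm$ are real and
proportional. So $\DD(W_0,\kappa)<0$ for some $\kappa>0$. After a dilation of
the variable $x$ in $P$, we may assume that $\kappa=k$.

For $s\ge0$ we have $W_{is}(-x)=\overline{W_{is}(x)}$. Hence
$\phi_-(x)=\overline{\phi_+(-x)}$, and $\DD(W_{is},k)$ is real. Since
$|W_{is}|\le|W_0|$, this function of $s$ is continuous, and it tends to $1$ as
$s\to\infty$. It therefore vanishes at some $s>0$, and we set $c_*=is$.

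For each $j\ge1$ the function $c\mapsto\DD(W_c,k_j)$ is holomorphic in the
upper half-plane and not identically zero. The values of $k_j\Im c$ at all the
zeros form a countable set, and we choose $\beta_1,\beta_2$ outside that set.
By compactness and \eqref{Jost}, estimate \eqref{lines} will follow if we show
that $b\|W_c\|_{L^1}\to0$, where $b=\Im c$, when $j+|c|\to\infty$ with
$k_jb\in\{\beta_1,\beta_2\}$. For large $|x|$ we have $|P''|\le CP'/|x|$.
Using $y=P(x)$ as a variable on dyadic intervals, we get for large $\ell$
\begin{equation}\label{tail}
  \int_{|x|\ge\ell}|W_c|\dd x\,\le\,\frac C\ell\log(\ell+1/b)~.
\end{equation}
After multiplication by $b$, this tends to zero as $\ell\to\infty$, uniformly
for bounded $b$. On $[-\ell,\ell]$ we have $b|W_c|\le|P''|$. Along any
subsequence on which $\Re c$ converges in $[-\infty,\infty]$, and either
$b\to0$ or $|c|\to\infty$, the function $b|W_c|$ tends to zero almost
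everywhere. We conclude by dominated convergence. \QED

\medskip\noindent{\bf Proof of Lemma~\ref{approx}.} The function
$B_0/\gamma-Q$ vanishes on $[-X,X]$ and is $\OO(|x|^5)$ elsewhere. Thus
$\mu-P=\OO(e^{-T})$ in $C^2([-X/2,X/2])$, and this interval contributes $o(1)$.
By \eqref{tail}, the integral of $|W_c|$ over $|x|\ge X/2$ is $o(1)$. The same
holds for the integral of $|V_c|$ over $|x|\ge2X$, since
$\int_{|x|\ge2X}|\mu''|\dd x\le2S/\gamma\preceq\gamma^{-3/4}$.

Let finally $I$ be one of the two intervals where $X/2\le|x|\le2X$. We have
$\mu'=v+\OO(S/\gamma)$ in $C^1(I)$, where $v$ is the image under $e^{T\Delta}$
of the nonnegative function $Q'\mathbf 1_{\{X/4\le|x|\le X\}}$. Splitting the
derivative of the heat kernel at distance $T^{3/4}$, we find
$|v'|\le T^{-1/4}v+CT^8e^{-\sqrt T/8}$. Hence
$|\mu''|\le T^{-1/4}\mu'+CS/\gamma$ on $I$. As $|\mu|\le CT^{10}$ there,
\[
  \int_I|V_c|\dd x\,\le\,T^{-1/4}\int_I\frac{\mu'\dd x}{|\mu-c|}
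  +CT^{12}\frac S\gamma\,\le\,CT^{-1/4}\log T+o(1)~.
\]
This completes the proof. \QED

\begin{thebibliography}{99}
\setlength{\itemsep}{-0.4mm}

\bibitem{AM} A. Afendikov and A. Mielke, Dynamical properties of spatially
non-decaying 2D Navier-Stokes flows with Kolmogorov forcing in an infinite
strip, J. Math. Fluid Mech. \textbf{7} (2005), suppl. 1, S51--S67.

\bibitem{BM} J. Bedrossian and N. Masmoudi, Inviscid damping and the asymptotic
stability of planar shear flows in the 2D Euler equations, Publ. Math. IH\'ES
\textbf{122} (2015), 195--300.

\bibitem{Ga} Th. Gallay, Infinite energy solutions of the two-dimensional
Navier-Stokes equations, lecture notes, {\tt arXiv:1411.5156}.

\bibitem{GS1} Th. Gallay and S. Slijep\v{c}evi\'c, Energy bounds for the
two-dimensional Navier-Stokes equations in an infinite cylinder,
{\tt arXiv:1308.1544}.

\bibitem{GS2} Th. Gallay and S. Slijep\v{c}evi\'c, Uniform boundedness and
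long-time asymptotics for the two-dimensional Navier-Stokes equations in an
infinite cylinder, J. Math. Fluid Mech. \textbf{17} (2015), 23--46. Quoted from
the February 2014 version of {\tt arXiv:1402.6563}.

\bibitem{GMS} Y. Giga, S. Matsui, and O. Sawada, Global existence of
two-dimensional Navier-Stokes flow with nondecaying initial velocity, J. Math.
Fluid Mech. \textbf{3} (2001), 302--315.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, and V. \v{S}ver\'ak,
Liouville theorems for the Navier-Stokes equations and applications, Acta Math.
\textbf{203} (2009), 83--105.

\bibitem{LZ} H. Li and W. Zhao, Viscosity driven instability of shear flows
without boundaries, {\tt arXiv:2410.23798}.

\bibitem{Lin} Z. Lin, Instability of some ideal plane flows, SIAM J. Math.
Anal. \textbf{35} (2003), 318--356.

\bibitem{MV} C. Mouhot and C. Villani, On Landau damping, Acta Math.
\textbf{207} (2011), 29--201.

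\bibitem{Orr} W. M'F. Orr, The stability or instability of the steady motions
of a perfect liquid and of a viscous liquid, Proc. Roy. Irish Acad. A
\textbf{27} (1907), 9--68 and 69--138.

\bibitem{Ta} G. I. Taylor, Eddy motion in the atmosphere, Phil. Trans. Roy.
Soc. London A \textbf{215} (1915), 1--26.

\bibitem{Ze} S. Zelik, Infinite energy solutions for damped Navier-Stokes
equations in $\R^2$, J. Math. Fluid Mech. \textbf{15} (2013), 717--745.

\end{thebibliography}
\end{document}
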